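\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
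\newcommand{\nn}{\mathfrak{n}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\spn}{\operatorname{spn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A polynomial Tartakowsky theorem]
{A polynomial Tartakowsky theorem in three or more variables over totally real number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an effective local--global principle for positive definite integral lattices of every rank
$m\ge3$ over all totally real number fields. Apart from the known obstructions, which come from
anisotropic primes and spinor exceptions, such a lattice represents every locally represented
integer whose norm exceeds $(2d_FD)^{C}$. Here $d_F$ is the discriminant of the field, $D$ is the
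norm of the volume of the lattice, and $C$ is an effectively computable constant that depends only
on $m$. Thus the solution of Hilbert's eleventh problem for definite forms is effective, with bounds
that are polynomial in both the form and the field. As an application, we obtain criterion sets of
polynomially bounded norm for the representation of all squarefree integers, uniformly in the degree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hilbert's eleventh problem asks which integers of a number field are values of a given integral
quadratic form. For indefinite forms in at least three variables the answer comes from strong
approximation. The hard case is that of a positive definite form over a totally real field, where
local conditions can only govern the representation of large integers.

Over $\Z$, they do so in five or more variables by a theorem of Tartakowsky \cite{T}, and in four
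variables, away from the anisotropic primes, by the method of Kloosterman \cite{Kl}.
Duke--Schulze-Pillot \cite{DSP} settled the ternary case, in which the genus has to be replaced by
the spinor genus. For bounds over $\Z$ that are polynomial in the determinant of the form, see
\cite{Blo, BD, Wai}. Over totally real fields, rank at least five was treated by
Hsia--Kitaoka--Kneser \cite{HKK}, and rank three by Cogdell--Piatetski-Shapiro--Sarnak \cite{Cog} and
Blomer--Harcos \cite{BH}. These ternary results concern one fixed form over one fixed field, and they
are ineffective, as they rest on Siegel's lower bound for class numbers.

In the study of universal forms, both the lattice and the field vary, and one has to know where the
large integers begin. Extending work of Hsia--Icaza \cite{HI}, Kala--Man--Visser--Yatsyna
\cite{KMVY} recently obtained an explicit threshold over every totally real field. It applies in rank
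at least five, and it is exponential in powers of the volume and of the discriminant.

In this paper we obtain a polynomial threshold, whose exponent is independent of the field, in every
rank $m\ge3$ (\S\ref{subsec:main}). We then apply it to criterion sets (\S\ref{subsec:crit}).

\subsection{A polynomial Tartakowsky theorem}\label{subsec:main}

Let $F$ be a totally real field of degree $l$ and discriminant $d_F$. Let $\Ok$ be its ring of
integers, $\Ok^{+}$ the set of totally positive integers, and $\Nm$ the absolute norm. All
$\Ok$-lattices are positive definite quadratic lattices, and $\vv M$ is the volume ideal of $M$.

\begin{theorem}\label{thm:simple}
For every $m\ge3$ there is an effectively computable constant $C_m$ such that the following holds
over every totally real field $F$. Let $M$ be an integral $\Ok$-lattice of rank $m$, put
$D:=\Nm(\vv M)$, and let $A\in\Ok^{+}$ be represented by $M_\pp$ for every prime $\pp$. If $m=3$,
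assume that $\ord_\rr A$ is odd for some prime $\rr\nmid2\vv M$. If
\[
\prod_{\pp:\ M_\pp\text{ isotropic}}(\Nm\pp)^{\ord_\pp A}\ >\ (2d_FD)^{C_m},
\]
then $A$ is represented by $M$.
\end{theorem}

For $m\ge5$ the product is $\Nm A$, so this replaces the exponential bound of
\cite[Theorem 1.1]{KMVY} by a polynomial one. For $m=3$ and $m=4$ the anisotropic primes divide
$2\vv M$. Hence, after enlarging $C_m$, every locally represented $A$ with $A\Ok$ squarefree and
$\Nm A>(2d_FD)^{C_m}$ is represented.

The shape of the bound cannot be improved. For odd $k\ge3$ the lattice $\langle2,2,2,2,k\rangle$ over
$\Z$ is locally universal and misses $k-2$. Over $\Q(\sqrt d)$, with $d\equiv1\pmod4$ large and
squarefree, the sum of five squares is locally universal, and it misses all irrational integers of
trace less than $d/2$. We have not tried to optimize $C_m$.

Theorem \ref{thm:simple} is accompanied by a finer result, which also covers the excluded square
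classes. The \emph{content} of a nonzero $v\in FM$ is the fractional ideal $\aaa$ with
$Fv\cap M=\aaa^{-1}v$, and local contents are defined in the same way. Let $r^{*}(A,\aaa;M)$ be the
number of $v\in FM$ of content $\aaa$ with $Q(v)=A$. For $\aaa=\Ok$ it counts primitive
representations.

\begin{theorem}\label{thm:main}
The constants $C_m$ can be chosen so that the following also holds. Let $F$, $M$, and $D$ be as above,
let $A\in F$ be totally positive, and let $\aaa$ be a fractional ideal with
\[
H:=\Nm(A\aaa^{-2})>(2d_FD)^{C_m}.
\]
\begin{enumerate}
\item If $m=3$, then for every lattice $M'$ in the spinor genus of $M$,
\[
\bigl|r^{*}(A,\aaa;M)-r^{*}(A,\aaa;M')\bigr|\le H^{-1/200}\,r^{*}(A,\aaa;M').
\]
\item If $m\ge4$, and for every prime $\pp$ the element $A$ is represented by a vector of $F_\pp M$ of
content $\aaa_\pp$, then $r^{*}(A,\aaa;M)>0$.
\end{enumerate}
\end{theorem}

The lattice $M$ represents $A$ exactly when $r^{*}(A,\aaa;M)>0$ for some integral ideal $\aaa$. Up to
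the substitutions $(A,\aaa)\mapsto(\xi^{2}A,\xi\aaa)$ with $\xi\in F^{\times}$, only finitely many
pairs with $A\aaa^{-2}\subset\Ok$ violate the bound, and they can be listed. So the value set of $M$ is
determined by the spinor genus of $M$ and a finite computation of known length.

\subsection{Criterion sets}\label{subsec:crit}

Recall that a subset of $\Ok^{+}$ is a \emph{universality criterion set} if every lattice with values
in $\Ok$ that represents this subset represents all of $\Ok^{+}$. For real quadratic fields of large
discriminant, \cite[Theorem 1.2]{KMVY} gives such sets with norms at most $\exp((24d_F)^{486})$.

\begin{theorem}\label{thm:crit}
There is an absolute, effectively computable constant $C$ with the following property. Let $F$ be a
totally real field, and let $L$ be a lattice with $Q(L)\subset\Ok$ that represents
\[
\mathcal S:=\{A\in\Ok^{+}\mid\Nm A\le(2d_F)^{C}\}.
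\]
Then $L$ represents every $A\in\Ok^{+}$ for which $A\Ok$ is squarefree. In particular, $\mathcal S$ is
a universality criterion set if $F$ has class number one.
\end{theorem}

\subsection{The proofs}\label{subsec:proofs}

The ternary case is an equidistribution statement for orbits of a torus on a finite set attached to
a definite quaternion algebra. As in the work of Clozel--Ullmo \cite{CU}, Zhang \cite{Zh}, and
Einsiedler--Lindenstrauss--Michel--Venkatesh \cite{ELMV}, we will reduce it to bounds for
$L$-functions by means of Waldspurger's formula and the decay of matrix coefficients
(\S\ref{sec:ternary}). Our task is to lose, at each step, no more than an absolute power of the
discriminant and of the level. Even a factor $l^{l}$ is too much, because there are fields of
arbitrarily large degree with $d_F\le c^{l}$. For this reason we will use Poisson summation to find
lattice points in boxes (\S\ref{subsec:gon}), and a smoothing whose width grows with $l$
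(\S\ref{sec:dirichlet}).

The upper bound that we need is a subconvex bound for twists of Hilbert modular forms. Bounds with a
much better exponent, and with polynomial dependence on the level and the discriminant, are due to Wu
\cite{Wu} and Yang \cite{Ya}. Since the dependence on the degree is essential here, we include a
complete proof of a weaker bound (\S\ref{sec:twists}). It follows the method of Venkatesh \cite{Ve} and
Michel--Venkatesh \cite{MV}. Our ternary theorem allows congruence conditions, and so higher ranks will
follow by fixing all coordinates but three (\S\ref{sec:main}), in the spirit of \cite{HKK, HI, KMVY}.

The lower bound for class numbers comes from the recent zero-free half-plane for Dedekind zeta
functions (Theorem \ref{thm:zero}), which we cite from preprints and use exactly once. Without it, all
three theorems remain true with $d_F$ replaced by $l^{l}d_F$, but we then obtain effective constants
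only when $l$ exceeds an absolute bound (Remark \ref{rem:stark}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Number fields}
We embed $F$ into $\R^{l}$ by $\xi\mapsto(\xi_j)_j$, and write $\xi\preceq\xi'$ if $\xi_j\le\xi'_j$ for
all $j$. The adeles and the finite adeles of $F$ are $\A$ and $\A_f$, and $\varpi_\pp$ is a uniformizer
at $\pp$. The number of prime divisors of an ideal $\bb$ is $\omega(\bb)$. All $L$-functions are taken
without their archimedean factors. The letters $c$ and $C$ denote positive constants that may change
from line to line.

\begin{convention}\label{conv}
Each argument involves a parameter $X\ge2d_F$. We write $U\ll U'$, or $U=O(U')$, if $|U|\le X^{C}U'$
for an effectively computable $C$ that depends only on $\eps$, and in \S\ref{sec:main} also on $m$. As
usual, $\eps>0$ is arbitrarily small, and fixed multiples of $\eps$ are again called $\eps$.
\end{convention}

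Minkowski's bound $d_F\ge4^{l-1}$ gives $c^{l}\ll1$ for each constant $c$. In particular
$\zeta_F(1+\eps)\le\zeta(1+\eps)^{l}\ll1$. There are at most $lx$ primes of norm at most $x$, and so the
usual proof of the divisor bound shows that $c^{\omega(\bb)}$ and the number of divisors of $\bb$ are
$\ll(\Nm\bb)^{\eps}$.

\subsection{Lattices}
Our terminology is that of \cite{OM}. We have $Q(x)=B(x,x)$, and $M$ is \emph{integral} if
$B(M,M)\subset\Ok$. The spinor norm is denoted by $\theta$. For an integral $\Ok_\pp$-lattice $M$ and
$x\in M$ with $Q(x)\ne0$, we have \cite[Lemma 2.6]{KMVY}
\begin{equation}\label{eq:vol}
\ord_\pp\vv(M\cap x^{\perp})=\ord_\pp\vv M+\ord_\pp Q(x)-2\ord_\pp B(x,M).
\end{equation}
If $x\in M$ is primitive, then $B(x,M)\supset\vv M$, because $(\vv M)M^{\#}\subset M$. We will also use
that
\begin{equation}\label{eq:squares}
1+\pp^{k}\Ok_\pp\subset\bigl(1+\pp^{k-\ord_\pp2}\Ok_\pp\bigr)^{2}\qquad\text{for }k>2\ord_\pp2
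\end{equation}
\cite[63:8]{OM}. If $\pp$ is odd, a unimodular $\Ok_\pp$-lattice of rank at least $3$ splits a hyperbolic
plane, and so it represents each element of $\Ok_\pp$ primitively.

\subsection{Geometry of numbers}\label{subsec:gon}
A \emph{box} is a product of $l$ bounded intervals.

\begin{lemma}\label{lem:box}
Let $\bb$ be a fractional ideal, and consider a box of volume $R$.
\begin{enumerate}
\item The box contains at most $2^{l}\max\{1,R/\Nm\bb\}$ points of $\bb$.
\item If $R\ge c_1^{l}d_F\Nm\bb$, for a suitable absolute $c_1$, then the box meets every translate of
$\bb$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cut each side into $\lfloor(R/\Nm\bb)^{1/l}\rfloor+1$ equal parts. The resulting boxes have volume less
than $\Nm\bb$. Each contains at most one point of $\bb$, as nonzero elements of $\bb$ have norm at least
$\Nm\bb$.

(2) Let the box be $\prod_j[a_j,a_j+r_j]$. Fix a smooth $f\ge0$ supported in $(0,1)$ with $\hat f(0)=1$ and
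$|\hat f(t)|\le c(1+|t|)^{-4}$. The dual lattice of $\bb$ is a fractional ideal $\bb^{*}$ of norm
$(d_F\Nm\bb)^{-1}$. By Poisson summation, the sum of $\prod_jf((x_j-a_j)/r_j)$ over any translate of $\bb$
is positive as soon as
\[
c^{l}\sum_{0\ne\xi\in\bb^{*}}\prod_j(1+|r_j\xi_j|)^{-4}<1 .
\]
For $\xi\ne0$ we have $\prod_j(1+|r_j\xi_j|)\ge R\,\Nm\bb^{*}\ge c_1^{l}$. By (1), a unit cube contains at
most $2^{l}$ of the points $(r_j\xi_j)_j$. So the left-hand side is at most
$c^{l}c_1^{-2l}(4\zeta(2))^{l}$, which is less than $1$ for large $c_1$.
\end{proof}

\begin{lemma}\label{lem:basis}
Let $M$ be an integral lattice of rank $m$, and put $D:=\Nm(\vv M)$. Then $M$ contains pairwise
orthogonal nonzero vectors $e_1,\dots,e_m$ with $\Nm Q(e_i)\le(2d_FD)^{C}$, where $C$ depends only on $m$.
\end{lemma}

\begin{proof}
The form $Q$ makes $M\otimes_\Z\R$ a sum of $l$ Euclidean spaces, in which $M$ has covolume
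$d_F^{m/2}D^{1/2}$. A ball of radius $r$ in $\R^{m}$ has volume at least $(2r/\sqrt m)^{m}$. Minkowski's
theorem for a product of $l$ balls therefore gives a nonzero $e_1\in M$ with
$\Nm Q(e_1)\le m^{l}d_FD^{1/m}$. By \eqref{eq:vol}, $\Nm\vv(M\cap e_1^{\perp})\le D\,\Nm Q(e_1)$, and we
conclude by induction.
\end{proof}

\section{Dirichlet series}\label{sec:dirichlet}

In this section we will prove the lower bounds that are needed later. The argument is of the kind
used by Goldfeld \cite{Go} and Brumley \cite{Br}. We first state the input on zeros.

\begin{theorem}[{\cite[Corollary 19.2]{Liu}}]\label{thm:zero}
There is an explicit absolute constant $\lambda>0$ such that no Dedekind zeta function has a zero with
$\operatorname{Re}s>1-\lambda$.
\end{theorem}

This extends the theorem of OpenAI \cite{OAI} for Dirichlet $L$-functions. It was also obtained by
Cureton--Thorner, with $\lambda=1/6000$, see \cite{FSW}. We need it only for real zeros and CM fields.

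For $u>0$ put
\[
w(u):=\frac1{2\pi i}\int_{(2)}u^{-s}e^{ls^{2}}\frac{ds}s .
\]
This is the probability that a centered Gaussian of variance $2l$ exceeds $\log u$. Hence
$0\le w\le1$, $w(u)\ge\frac12$ for $u\le1$, and $w(u)\le e^{lk^{2}}u^{-k}$ for all $k>0$.

\begin{lemma}\label{lem:mellin}
Let $\mathcal D(s)=\sum a_nn^{-s}$ converge absolutely for $\operatorname{Re}s>1$. Assume that
$(s-1)\mathcal D(s)$ is entire and of polynomial growth in vertical strips, with value $\rho$ at $1$, and
that $|\mathcal D(-\eps+it)|\le U(2+|t|)^{4l}$, where $0<\eps\le\frac12$. Then for $0\le\beta<1$ and
$x\ge1$,
\[
\sum_na_nn^{-\beta}w(n/x)=\frac{\rho\,x^{1-\beta}e^{l(1-\beta)^{2}}}{1-\beta}+\mathcal D(\beta)+O(Ux^{-\eps}).
\]
\end{lemma}

\begin{proof}
The sum equals $\frac1{2\pi i}\int_{(2)}\mathcal D(s+\beta)x^{s}e^{ls^{2}}ds/s$. Move the contour to
$\operatorname{Re}s=-\beta-\eps$, and use $\int_\R(2+|t|)^{4l}e^{-lt^{2}}dt\le c^{l}$.
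\end{proof}

A \emph{representation of weight $2$} is a cuspidal automorphic representation of $\PGL_2(\A)$ whose
real components are discrete series of weight $2$. All its local components are tempered, by Blasius
\cite{Bla}.

\begin{proposition}\label{prop:lower}
\begin{enumerate}
\item The residue $\kappa$ of $\zeta_F$ at $1$ satisfies $1\ll\kappa\ll1$.
\item For an ideal $\nn\subset\Ok$ and $P\ge1$, the number of integral ideals of norm at most $P$ that are
coprime to $\nn$ is $\gg P^{1-\eps}(\Nm\nn)^{-\eps}$.
\item If $\chi$ is the character of a totally imaginary quadratic extension $E/F$, and $q$ is the norm of
its conductor, then $L(1,\chi)\gg q^{-\eps}$.
\item If $\pi$ has weight $2$ and conductor of norm $\ll1$, then $L(1,\pi,\Ad)\gg1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:mellin} to series with $a_n\ge0$ and $a_1=1$, so that the sum is at least
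$\frac12$. In each case $U$ comes from the functional equation and Stirling's formula. Except in (2), we
use the line $\operatorname{Re}s=-\frac12$.

(1) Take $\mathcal D=\zeta_F$ and $\beta=0$. Then $U\ll1$ and $\zeta_F(0)\in\{0,-\frac12\}$. For $x=1$ the sum
is at most $e^{4l}\zeta_F(2)$, whence $\kappa\ll1$. For $x$ a large power of $X$ we get
$\kappa xe^{l}\ge\frac14$.

(2) Take $\mathcal D(s)=\zeta_F(s)\prod_{\pp\mid\nn}(1-\Nm\pp^{-s})$, $\beta=0$, and $x=P^{1-\eps}$. Then
$U\ll(\Nm\nn)^{2\eps}$, $\rho\gg(\Nm\nn)^{-\eps}$, and $|\mathcal D(0)|\le1$. The bound for $w$ with $k=2/\eps$
shows that the terms with $n>P$ contribute $O(1)$. So the number $J$ in question satisfies
$J+O((\Nm\nn)^{2\eps})\ge\rho x$. As $J\ge1$, this gives $J\gg x(\Nm\nn)^{-3\eps}$.

(3) Take $\mathcal D=\zeta_E$, so that $\rho=\kappa L(1,\chi)$ and $U\ll q$. With $x=X^{C}q^{2}$ we obtain
\begin{equation}\label{eq:L1}
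L(1,\chi)\gg(1-\beta)\,q^{-2(1-\beta)}\qquad\text{whenever }\zeta_E(\beta)\le0 .
\end{equation}
By Theorem \ref{thm:zero}, $\zeta_E$ is negative on $(1-\lambda,1)$, and so we may take $\beta=1-\eps$.

(4) Take $\mathcal D(s)=L(s,\pi\times\pi)=\zeta_F(s)L(s,\pi,\Ad)$ and $\beta=0$. The coefficients are
nonnegative \cite[Lemma a]{HR}, the second factor is entire \cite{GJ}, and $U\ll1$. For $x$ a large power of
$X$ we get $\kappa xe^{l}L(1,\pi,\Ad)+|L(0,\pi,\Ad)|\ge\frac14$. The gamma factor of $L(s,\pi,\Ad)$ is
$(\Gamma_\R(s+1)\Gamma_{\mathbb C}(s+1))^{l}$, so the functional equation gives
$L(0,\pi,\Ad)\ll L(1,\pi,\Ad)$.
\end{proof}

\begin{remark}\label{rem:stark}
To avoid Theorem \ref{thm:zero}, apply \eqref{eq:L1} to a zero $\beta\in(1-\eps,1)$ of $\zeta_E$ if there
is one, and to $\beta=1-\eps$ otherwise. By Stark \cite[Lemma 8]{St}, such a zero either satisfies
$1-\beta\ge(4(2l)!\log|d_E|)^{-1}$, or is a zero of $\zeta_k$ for a quadratic field $k\subset E$. In the
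second case $1-\beta\ge c(\eps)|d_k|^{-\eps}$ by Siegel's theorem, and
$1-\beta\ge c|d_k|^{-1}\ge c|d_E|^{-1/l}$ with an effective $c$. So (3) holds if $X\ge2l^{l}d_F$, and it is
effective if $l\ge1/\eps$. We will use (3) for one absolute value of $\eps$ only.
\end{remark}

\section{Twisted \texorpdfstring{$L$}{L}-functions}\label{sec:twists}

Throughout this section $\pi$ has weight $2$ and conductor $\ff$, and $X:=2d_F\Nm\ff$. We will prove the
following bound.

\begin{proposition}\label{prop:sub}
Let $\chi$ be a Hecke character of finite order and conductor $\qq$, and put $q:=\Nm\qq$. Then
$L(\frac12,\pi\otimes\chi)\ll q^{1/2-1/64+\eps}$.
\end{proposition}

Here $G:=\PGL_2$, and $[G]:=G(F)\backslash G(\A)$ carries its invariant probability measure. Put
$a(y):=\left(\begin{smallmatrix}y&0\\0&1\end{smallmatrix}\right)$,
$n(x):=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, $K_\pp:=G(\Ok_\pp)$, and
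$K:=\prod_\pp K_\pp$. The principal congruence subgroup $K(\bb)$ has index at most $(\Nm\bb)^{3}$ in $K$.
Recall that Harish-Chandra's spherical function satisfies
\begin{equation}\label{eq:Xi}
\Xi_\pp\bigl(a(\varpi_\pp^{j})\bigr)\le(j+1)(\Nm\pp)^{-j/2}\qquad(j\ge0).
\end{equation}

Let $\varphi(z)=\sum_{\xi\in F^{\times}}W(a(\xi)z)$, with $W=\prod_vW_v$, be the holomorphic newform of $\pi$,
expanded with respect to the standard additive character $\psi$. At a real place,
$W_v(a(y))=ye^{-2\pi y}$ for $y>0$, and $W_v(a(y))=0$ for $y<0$. At a prime where the different has order
$d$, the function $W_\pp(a(y))$ is invariant under units and vanishes for $\ord_\pp y<-d$, and
$W_\pp(a(\varpi_\pp^{j-d}))=\lambda_\pi(\pp^{j})(\Nm\pp)^{-j/2}$. Here $\lambda_\pi$ denotes the coefficients
of $L(s,\pi)$, so that $|\lambda_\pi(\pp^{j})|\le j+1$. The measure $d^{\times}y$ is $dy/|y|$ at the real
places and gives each $\Ok_\pp^{\times}$ volume $1$.

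\begin{lemma}\label{lem:sup}
We have $\varphi(z)\ll1$ for all $z\in G(\A)$.
\end{lemma}

\begin{proof}
Apply Minkowski's theorem to the lattice $\{\xi z_\infty\mid\xi\in F^{2},\ \xi z_f\in\widehat\Ok^{2}\}$, which
has covolume $d_F|\det z|$, and to a product of $l$ discs. Multiplying $z$ on the left by a matrix whose
second row is the resulting $\xi$, we may assume that $z=n(x)a(y)k$ with $k\in\mathrm{PSO}_2(\R)^{l}K$ and
$|y|\ge(\pi/4)^{l}/d_F$.

If $\pp\nmid\ff$, then $|W_\pp|\le2$, and $|W_\pp|\le1$ if also $\Nm\pp\ge4$. Let $n:=\ord_\pp\ff\ge1$. Since
$W_\pp(\cdot\,k_\pp)$ is right invariant under $K(\pp^{n})$, the function $W_\pp(a(u)k_\pp)$ vanishes for
$\ord_\pp u<-d-n$ and is invariant under $1+\pp^{n}\Ok_\pp$. The Kirillov model is unitary, and so
\[
(\Nm\pp)^{-n}|W_\pp(a(u)k_\pp)|^{2}\le\int|W_\pp(a(u'))|^{2}d^{\times}u'\le\sum_{j\ge0}(j+1)^{2}2^{-j}=12 .
\]
Thus the finite part of $W(a(\xi y)k)$ is $\ll1$, and it vanishes unless $\xi$ lies in a certain fractional
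ideal of norm $|y_f|/(d_F\Nm\ff)$. By Lemma \ref{lem:box}(1), a unit cube contains $O(1)$ of the corresponding
points $\xi y_\infty$. Summing the exponentially decreasing real part over the unit cubes costs a factor
$c^{l}$.
\end{proof}

Let $\Omega\subset G(\R)^{l}$ be the set of all $(n(x_j)a(t_j)k_j)_j$ with $|x_j|\le1$, $1\le t_j\le2$, and
$k_j\in\mathrm{PSO}_2(\R)$. For $Y\ge2$, we write $\EE$ for the average over $g\in\Omega$ and over the idele
classes $y$ with $Y^{-1}\le|y|\le Y$.

\begin{lemma}\label{lem:density}
For an ideal $\bb\subset\Ok$ there is a function $\Psi\ge0$ on $[G]$ such that
$\EE\,f(a(y)g)=\int_{[G]}f\Psi$ for all bounded continuous $K(\bb)$-invariant $f$. Moreover
$\|\Psi\|_2\ll Y^{2}(\Nm\bb)^{3/2}$, and $\Psi-1$ is orthogonal to all characters of $G(\A)$ trivial on $G(F)$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the probability density of the point $a(y)gk\in[G]$, where $k$ is uniform in $K(\bb)$. The
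characters in question are $\chi'\circ\det$ with $\chi'$ quadratic, and $\chi'(y)$ has average $0$ if
$\chi'\ne1$. This gives the orthogonality.

Normalize the Haar measure by $\vol(\Omega K)=1$. Then $G(F)$ has covolume at most $c^{l}d_F^{3/2}$, by
Siegel's volume formula. Hence $\Psi$ is $\ll(\Nm\bb)^{3}$ times the maximum over $y$ of the number of
$\gamma\in G(F)\cap a(y)\Omega\Omega^{-1}Ka(y)^{-1}$. The adjoint representation is faithful and sends $a(y)$
to $\operatorname{diag}(y,1,y^{-1})$. So the $(i,j)$ entry of $\Ad\gamma$ lies in
$F\cap y^{j-i}([-c,c]^{l}\times\widehat\Ok)$, which has $\ll\max\{1,|y|^{j-i}\}$ elements by
Lemma \ref{lem:box}(1). Thus there are $\ll Y^{4}$ such $\gamma$, and
$\|\Psi\|_2^{2}\le\|\Psi\|_\infty\ll Y^{4}(\Nm\bb)^{3}$.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop:sub}}]
For an ideal $\bb$ let $a(\bb)\in G(\A_f)$ have the components $a(\varpi_\pp^{\ord_\pp\bb})$. Put
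$h:=n(1_\qq)a(\qq)$, where $1_\qq$ is $1$ at the primes dividing $\qq$ and $0$ elsewhere.

\emph{Step 1: an integral representation.} For $g\in\Omega$ put
\[
Z(s):=\int_{\A^{\times}/F^{\times}}\varphi(a(y)gh)\chi(y)|y|^{s}d^{\times}y=\int_0^{\infty}I(t)t^{s}\frac{dt}t ,
\]
where $I(t)$ is the integral over $|y|=t$. This function is entire, and it unfolds to a product of local
integrals. A real place contributes $t_j\Gamma(1+s)(2\pi(t_j-ix_j))^{-1-s}$, and a prime $\pp\nmid\qq$
contributes $(\Nm\pp)^{ds}L_\pp(\frac12+s,\pi\otimes\chi)$, up to constants of modulus $1$. If
$n:=\ord_\pp\qq\ge1$, the local integrand is $\psi(y)W_\pp(a(y\varpi_\pp^{n}))\chi(y)|y|^{s}$. Only
$\ord_\pp y=-n-d$ contributes, and it gives $(\Nm\pp)^{(n+d)s}$ times a Gauss sum of modulus
$(\Nm\pp)^{-n/2}(1-1/\Nm\pp)^{-1}$. In particular,
\begin{equation}\label{eq:LZ}
L(\tfrac12,\pi\otimes\chi)\ll q^{1/2+\eps}|Z(0)|\qquad\text{for every }g\in\Omega .
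\end{equation}

On the lines $s=\pm(\frac12+\eps)+i\tau$ we have $Z(s)\ll q^{\eps}e^{-l|\tau|/2}$. On the right line this follows
from absolute convergence, Stirling's formula, and $|\arg(t_j-ix_j)|\le\pi/4$. On the left line we also use
the functional equation, where the conductor of $\pi\otimes\chi$ divides $\ff\qq^{2}$. By Mellin inversion,
\begin{equation}\label{eq:tail}
I(t)\ll q^{\eps}\min\{t,t^{-1}\}^{1/2}.
\end{equation}

\emph{Step 2: amplification.} Put $P:=q^{1/32}$ and $Y:=2P^{2}$. Let $\mathcal A$ be the set of integral ideals of
norm at most $P$ that are coprime to $\ff\qq$. By Proposition \ref{prop:lower}(2),
$\#\mathcal A\gg Pq^{-\eps}$. For $\bb\in\mathcal A$ the element $a(\bb)$ commutes with $gh$, and so
\[
Z(0)=\chi(\bb)\int\varphi\bigl(a(y)gh\,a(\bb)\bigr)\chi(y)\,d^{\times}y .
\]
By \eqref{eq:tail}, restricting this integral to $Y^{-1}\le|y|\le Y$ changes it by $O(q^{\eps}P^{-1/2})$. The
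restricted domain has measure $2\kappa d_F^{1/2}\log Y\ll q^{\eps}$. We average over $\bb$, apply the
Cauchy--Schwarz inequality, and average over $g$. With \eqref{eq:LZ} this gives
\begin{equation}\label{eq:CS}
|L(\tfrac12,\pi\otimes\chi)|^{2}\ll q^{1+\eps}\bigl(P^{-1}+\EE\,\Phi(a(y)gh)\bigr),\qquad
\Phi(z):=\Bigl|\frac1{\#\mathcal A}\sum_{\bb\in\mathcal A}\chi(\bb)\varphi(za(\bb))\Bigr|^{2}.
\end{equation}

\emph{Step 3: passing to a Hecke operator.} Put $K_\qq:=\prod_{\pp\mid\qq}K_\pp$ and
\[
\mathcal Tf(z):=\int_{K_\qq}\int_{K_\qq}f(zk\,a(\qq)k')\,dk\,dk' .
\]
The function $\Phi\ge0$ is right invariant under a subgroup of $K_\qq$ of index $\ll1$. So
$\Phi\ll\Phi^{\natural}$, where $\Phi^{\natural}$ is the right average of $\Phi$ over $K_\qq$. For
$u\in\prod_{\pp\mid\qq}\Ok_\pp^{\times}$ we have $a(u)h=n(u)a(\qq)a(u)$. Substituting $yu$ for $y$, we may
therefore replace $h$ in $\EE\,\Phi^{\natural}(a(y)gh)$ by $n(u)a(\qq)$ and average over $u$. The cosets
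$n(u)a(\qq)K_\qq$ cover uniformly a proportion
$\prod_{\pp\mid\qq}\frac{\Nm\pp-1}{\Nm\pp+1}\ge3^{-\omega(\qq)}$ of $K_\qq a(\qq)K_\qq/K_\qq$. By positivity,
\[
\EE\,\Phi(a(y)gh)\ll q^{\eps}\,\EE\,\mathcal T\Phi(a(y)g).
\]

\emph{Step 4: the spectral gap.} The orthogonal complement of the characters in $L^{2}([G])$ consists of
the cuspidal and the continuous spectrum. By the bound $\frac14$ of Gelbart--Jacquet \cite{GJ} towards the
Ramanujan conjecture and by \eqref{eq:Xi}, $\mathcal T$ has norm $\ll q^{-1/4+\eps}$ on it. Put
$\Phi_{\bb,\bb'}(z):=\varphi(za(\bb))\overline{\varphi(za(\bb'))}$. This function is $\ll1$ by
Lemma \ref{lem:sup}, and $\mathcal T\Phi_{\bb,\bb'}$ is $K(\ff\bb\bb')$-invariant. So Lemma \ref{lem:density} gives
\[
\EE\,\mathcal T\Phi_{\bb,\bb'}(a(y)g)=\int_{[G]}\Phi_{\bb,\bb'}+O\bigl(q^{-1/4+\eps}Y^{2}P^{3}\bigr),
\]
and the error is $\ll q^{\eps}P^{-1}$ by the choice of $P$. Write $\bb=\cc\bb_1$ and $\bb'=\cc\bb_2$ with
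$\bb_1,\bb_2$ coprime. The integral is a spherical matrix coefficient of the tempered representation $\pi$,
so it is $\ll q^{\eps}\Nm(\bb_1\bb_2)^{-1/2}$ by \eqref{eq:Xi}. Moreover
\[
\sum_{\bb,\bb'\in\mathcal A}\Nm(\bb_1\bb_2)^{-1/2}\le\sum_{\cc,\bb_1,\bb_2}\Nm(\bb_1\bb_2)^{-1/2}
\Bigl(\frac{P^{2}}{\Nm(\cc^{2}\bb_1\bb_2)}\Bigr)^{1/2+\eps}\le P^{1+2\eps}\zeta_F(1+\eps)^{3}.
\]
Expanding the square in $\Phi$, we obtain $\EE\,\mathcal T\Phi(a(y)g)\ll q^{\eps}P^{-1}$. Now \eqref{eq:CS} gives
the claim.
\end{proof}

\section{Ternary lattices}\label{sec:ternary}

In this section we will prove Theorem \ref{thm:main}(1), in a form that allows congruence conditions.

\subsection{Setup}
Let $\Lambda$ be an integral lattice on a ternary space $V$, let $\mm\subset4\Ok$ be a nonzero ideal, and put
$X:=2d_F\Nm(\mm\,\vv\Lambda)$. The even Clifford algebra $\mathcal B$ of $V$ is a totally definite quaternion
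algebra. Conjugation identifies $G:=\mathcal B^{\times}/F^{\times}$ with $O^{+}(V)$, and the reduced norm with
$\theta$. The even Clifford order $\mathcal C$ of $\Lambda$ has reduced discriminant $4\vv\Lambda$
\cite[Chapter 22]{Vo}. So if $\mathcal R\supset\mathcal C$ is a maximal order, then
$(4\vv\Lambda)\mathcal R\subset\mathcal C$.

Put $\nn:=4\mm\,\vv\Lambda$, and let $K=\prod_\pp K_\pp\subset G(\A_f)$ be the image of the group of units of
$\widehat{\mathcal R}$ that are congruent to $1$ modulo $\nn$. These are units of $\widehat{\mathcal C}$ congruent
to $1$ modulo $\mm$. As $\Lambda$ is a direct summand of its full Clifford algebra, $K$ preserves $\Lambda$ and
acts trivially on $\Lambda/\mm\Lambda$. For $\Sigma\in G(\A_f)$, the finite group $G(F)\cap\Sigma K\Sigma^{-1}$ acts
trivially on $\Sigma\Lambda/4\Sigma\Lambda$, so it is trivial. Hence the invariant probability measure on
\[
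\mathcal Y:=G(F)\backslash G(\A_f)/K
\]
is uniform. Eichler's mass formula \cite[Chapter 26]{Vo} gives $\#\mathcal Y\ll1$.

Let $x\in V$ be nonzero, let $g\in G(\A_f)$, and put $x_\pp:=g_\pp^{-1}x$. Let $\aaa$ be the fractional ideal
such that $x_\pp$ has content $\aaa_\pp$ in $\Lambda_\pp$ for every $\pp$, and put
\[
\hh:=Q(x)\aaa^{-2}\subset\Ok,\qquad H:=\Nm\hh .
\]
The stabilizer of $x$ is $T=E^{\times}/F^{\times}$, where $E\cong F(\sqrt{-Q(x)\det V})$ is the even Clifford
algebra of $x^{\perp}$. Let $\chi$ be the character of $E/F$, let $\qq$ be its conductor, and put $q:=\Nm\qq$. For
$\Sigma\in G(\A_f)$ we define
\[
N(\Sigma):=\#\bigl(V\cap\Sigma Kg^{-1}x\bigr),\qquad
\mu(\Sigma):=\begin{cases}1+\chi(\theta(g\Sigma))&\text{if $\chi\circ\theta$ is trivial on $K$,}\\
1&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:ternary}
There is an absolute, effectively computable $C$ such that if $H>X^{C}$, then for some $N_0>0$ and all
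$\Sigma\in G(\A_f)$,
\[
|N(\Sigma)-N_0\,\mu(\Sigma)|\le H^{-1/150}N_0\,\mu(\Sigma).
\]
\end{theorem}

\subsection{Local lemmas}
Put $E'_\pp:=g_\pp^{-1}E_\pp g_\pp$, and let $\Ok'_\pp$ be its maximal order. Write
$E'_\pp\cap\mathcal R_\pp=\Ok_\pp+\pp^{c_\pp}\Ok'_\pp$ and $\cc:=\prod_\pp\pp^{c_\pp}$.

\begin{lemma}\label{lem:conductor}
We have $q(\Nm\cc)^{2}\gg H$. The ideal $\qq$ divides $\nn\hh$, and so does every prime divisor of $\cc$.
\end{lemma}

\begin{proof}
Extend a basis $u_1,u_2$ of $\Lambda_\pp\cap x_\pp^{\perp}$ to a basis $u_1,u_2,u_3$ of $\Lambda_\pp$. Then
$1,u_1u_2,u_1u_3,u_2u_3$ is a basis of $\mathcal C_\pp$. So $E'_\pp\cap\mathcal C_\pp=\Ok_\pp[u_1u_2]$, and this
order has discriminant $4\vv(\Lambda_\pp\cap x_\pp^{\perp})$. By \eqref{eq:vol}, applied to a primitive multiple of
$x_\pp$, the discriminant has order at least $\ord_\pp\hh-\ord_\pp\vv\Lambda$. The index of
$E'_\pp\cap\mathcal C_\pp$ in $E'_\pp\cap\mathcal R_\pp$ divides $4\vv\Lambda$. Therefore
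\[
\ord_\pp(\qq\cc^{2})\ge\ord_\pp\hh-3\ord_\pp\nn ,
\]
and the same computation gives equality if $\pp\nmid\nn$. If $\pp\mid\nn$, then
$\ord_\pp\qq\le2\ord_\pp2+1\le\ord_\pp\nn$. All assertions follow.
\end{proof}

Let $dt$ be the Haar measure on $T'_\pp:=E'^{\times}_\pp/F_\pp^{\times}$ that gives the image of
$\Ok'^{\times}_\pp$ volume $1$.

\begin{lemma}\label{lem:local}
Let $f$ be a $K_\pp$-invariant unit vector in a tempered representation of $G(F_\pp)$. Then
\[
\int_{T'_\pp}|\langle tf,f\rangle|\,dt\le51\,(\Nm\pp)^{4\ord_\pp\nn-c_\pp/2}.
\]
\end{lemma}

\begin{proof}
If $\mathcal B_\pp$ is a division algebra, then $c_\pp=0$ and $T'_\pp$ has volume at most $2$. So let
$\mathcal R_\pp\cong M_2(\Ok_\pp)$, and put $p:=\Nm\pp$. The translates of $f$ by $\mathcal R_\pp^{\times}$ span a
space of dimension at most $p^{4\ord_\pp\nn}$. By \cite[Theorem 2]{CHH},
$|\langle tf,f\rangle|\le p^{4\ord_\pp\nn}\,\Xi_\pp(t)$. If $b\in\mathcal R_\pp\smallsetminus\pp\mathcal R_\pp$ has
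reduced norm of order $n$, then $\Xi_\pp(b)\le3p^{-n/4}$ by \eqref{eq:Xi}.

Represent $t$ by an element of $\Ok'_\pp\smallsetminus\pp\Ok'_\pp$, let $k$ be the order of its norm, and let
$j\le c_\pp$ be maximal with $t\in\Ok_\pp+\pp^{j}\Ok'_\pp$. Then $\varpi_\pp^{c_\pp-j}t$ lies in
$\mathcal R_\pp\smallsetminus\pp\mathcal R_\pp$, and so $\Xi_\pp(t)\le3p^{-(c_\pp-j)/2-k/4}$. The elements with a
given $j\ge1$ are units, and their measure is at most
$[\Ok'^{\times}_\pp:(\Ok_\pp+\pp^{j}\Ok'_\pp)^{\times}]^{-1}\le2p^{-j}$. The elements with a given $k$ have measure
$1$ if $k=0$ and at most $2$ otherwise. Hence
\[
\int_{T'_\pp}\Xi_\pp(t)\,dt\le3p^{-c_\pp/2}\Bigl(1+2\sum_{k\ge1}p^{-k/4}+2\sum_{j\ge1}p^{-j/2}\Bigr)
\le51\,p^{-c_\pp/2}.\qedhere
\]
\end{proof}

\subsection{Equidistribution}

\begin{proof}[Proof of Theorem \textup{\ref{thm:ternary}}]
Let $\nu$ be the image in $\mathcal Y$, under $t\mapsto tg$, of the Haar probability measure of the compact group
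$T(F)\backslash T(\A_f)$.

\emph{Unfolding.} By Witt's theorem, the vectors counted by $N(\Sigma)$ are the $\gamma^{-1}x$ with
$\gamma\in T(F)\backslash G(F)$ and $\gamma\Sigma\in T(\A_f)gK$. As $G(F)$ acts freely on $G(\A_f)/K$, they
correspond bijectively to the fiber over $\Sigma$ of the map
\[
T(F)\backslash T(\A_f)/\bigl(T(\A_f)\cap gKg^{-1}\bigr)\longrightarrow\mathcal Y,\qquad t\mapsto tg .
\]
The source is a finite group. So $N(\Sigma)=N_0\cdot\#\mathcal Y\cdot\nu(\{\Sigma\})$, with $N_0>0$ independent of
$\Sigma$. The character $\chi\circ\theta$ is trivial on $G(F)$ and on $T(\A_f)$, and therefore $N(\Sigma)=0$ if
$\mu(\Sigma)=0$. Otherwise $\mu(\Sigma)\ge1$, and it suffices to prove that
\begin{equation}\label{eq:goal}
\#\mathcal Y\cdot\nu(\{\Sigma\})=\mu(\Sigma)+O(H^{-1/128+\eps}).
\end{equation}

\emph{Spectral expansion.} The left-hand side of \eqref{eq:goal} equals $\sum_f\nu(f)\overline{f(\Sigma)}$, where
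$f$ runs through an orthonormal basis of $L^{2}(\mathcal Y)$. We choose each $f$ to be a pure tensor in an
automorphic representation of $G$. The one-dimensional representations are the $\chi'\circ\theta$ with $\chi'$
quadratic. Such a character is trivial on $T(\A_f)$ exactly when $\chi'\in\{1,\chi\}$, and so these $f$
contribute $\mu(\Sigma)$. There are $O(1)$ other $f$, and $|f|\le(\#\mathcal Y)^{1/2}\ll1$. It remains to show that
$|\nu(f)|^{2}\ll H^{-1/64+\eps}$ for each of them.

\emph{The periods.} Write $f=\bigotimes f_\pp$ with unit vectors $f_\pp$. The Jacquet--Langlands transfer $\pi$ of
the representation generated by $f$ has weight $2$. As $f$ is $K$-invariant, the conductor of $\pi$ divides
$\nn^{4}$. This is immediate for principal series, and for discrete series it follows from the relation
between depth and conductor \cite{LR}. Waldspurger's formula \cite{Wal}, \cite[Theorem 1.4]{YZZ}, applied to
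the translate of $f$ by $g$, reads
\[
|\nu(f)|^{2}=\frac{c_2c_3^{l}}{(d_Fq)^{1/2}}\cdot
\frac{\zeta_F(2)\,L(\frac12,\pi)\,L(\frac12,\pi\otimes\chi)}{L(1,\chi)^{2}\,L(1,\pi,\Ad)}\prod_\pp\alpha_\pp ,
\]
where $c_2,c_3$ are absolute and
\[
\alpha_\pp:=\frac{L_\pp(1,\chi)L_\pp(1,\pi,\Ad)}{\zeta_\pp(2)L_\pp(\frac12,\pi)L_\pp(\frac12,\pi\otimes\chi)}
\int_{T'_\pp}\langle tf_\pp,f_\pp\rangle\,dt .
\]
The factor $(d_Fq)^{-1/2}=|d_E/d_F|^{-1/2}$ converts the self-dual local measures of \cite{YZZ} into ours. For
$\pp\nmid\nn\hh$ all data are unramified by Lemma \ref{lem:conductor}, and then $\alpha_\pp=1$. At the other
primes, temperedness bounds the quotient of Euler factors by an absolute constant. So
$\prod_\pp\alpha_\pp\ll H^{\eps}(\Nm\cc)^{-1/2}$ by Lemma \ref{lem:local}. We bound the numerator by
Proposition \ref{prop:sub}, used for $\chi$ and for the trivial character, and the denominator by
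Proposition \ref{prop:lower}(3) and (4). With Lemma \ref{lem:conductor}, we obtain
\[
|\nu(f)|^{2}\ll H^{\eps}q^{-1/64}(\Nm\cc)^{-1/2}\ll H^{-1/64+\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}(1)}]
Take $\Lambda=M$ and $\mm=4\Ok$. We may assume that $A=Q(x)$ for some $x\in V$, as otherwise both counts vanish.
After an isometry, $M'=\Sigma M$ with $\theta(\Sigma)=1$. Let $g^{-1}x$ run through representatives of the
$K$-orbits of content $\aaa$ in $G(\A_f)x$. Then $r^{*}(A,\aaa;M)$ is the sum of the corresponding numbers $N(1)$,
and $r^{*}(A,\aaa;M')$ is the sum of the numbers $N(\Sigma)$. For each orbit $\mu(\Sigma)=\mu(1)$. So
Theorem \ref{thm:ternary} gives $|N(1)-N(\Sigma)|\le H^{-1/200}N(\Sigma)$ if $C_3$ is large, and we sum over the
orbits.
\end{proof}

\begin{corollary}\label{cor:approx}
Let $\Lambda$, $\mm$, and $C$ be as in Theorem \textup{\ref{thm:ternary}}. Let $A\in F$ be totally positive, let
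$\aaa$ be a fractional ideal, and for every $\pp$ let $x_\pp\in V_\pp$ have content $\aaa_\pp$ and satisfy
$Q(x_\pp)=A$. Assume that $\ord_\rr A$ is odd for some prime $\rr\nmid\mm\,\vv\Lambda$, and that
\[
\Nm(A\aaa^{-2})>\bigl(2d_F\Nm(\mm\,\vv\Lambda)\bigr)^{C}.
\]
Then there is $y\in V$ of content $\aaa$ with $Q(y)=A$ and $y\equiv x_\pp\pmod{\mm\aaa\Lambda_\pp}$ for all
$\pp\mid\mm$.
\end{corollary}

\begin{proof}
The Hasse--Minkowski theorem gives $x\in V$ with $Q(x)=A$. At almost all $\pp\nmid\mm$ the vector $x$ has content
$\aaa_\pp$, and there we replace $x_\pp$ by $x$. By Witt's theorem, $(x_\pp)_\pp=g^{-1}x$ for some $g\in G(\A_f)$.
The character $\chi$ is ramified at $\rr$, while $\theta(K_\rr)$ contains all units. So $\mu(1)=1$ and $N(1)>0$.
Every $y\in V\cap Kg^{-1}x$ has the required properties.
\end{proof}

\section{The main theorems}\label{sec:main}

In this section we will deduce the remaining statements of \S\ref{subsec:main} from
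Corollary \ref{cor:approx}. Throughout, $X:=2d_FD$.

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}(2)}]
Let $a_\pp$ generate $\aaa_\pp$, and put $A_\pp:=Aa_\pp^{-2}\in\Ok_\pp$.

\emph{Choice of a basis.} Let $e_1,\dots,e_m$ be as in Lemma \ref{lem:basis}. By Proposition \ref{prop:lower}(2),
there is a prime $\rr$ with $\Nm\rr\ll H^{\eps}$ that does not divide $2A\aaa^{-2}\prod_iQ(e_i)$. The congruence
$Q(e_1)b_1^{2}+Q(e_2)b_2^{2}\equiv A_\rr\pmod\rr$ is solvable. By Lemma \ref{lem:box}(2), it has a solution in
$\Ok$ with $Q(e_i)b_i^{2}\preceq r^{2}$, for a real number $r$ with $r^{l}\ll\Nm\rr$. We replace $e_1,e_2$ by the
orthogonal vectors
\[
z:=b_1e_1+b_2e_2,\qquad z':=b_2Q(e_2)e_1-b_1Q(e_1)e_2 ,
\]
which satisfy $Q(z)\preceq2r^{2}$ and $Q(z')=Q(e_1)Q(e_2)Q(z)$, and we renumber so that $e_m=z$. Put
$\delta:=2\prod_iQ(e_i)$ for the new basis. Then $\rr\nmid\delta$, $\Nm\delta\ll H^{\eps}$, and
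$A_\rr=Q(e_m)u^{2}$ for some $u\in\Ok_\rr^{\times}$. With $M_0:=\sum_i\Ok e_i$ we have
$M_0\subset M\subset\delta^{-1}M_0$.

\emph{The primes dividing $\delta$.} Let $n:=\ord_\pp\delta\ge1$, and let $v_\pp=\sum_i\xi_{i,\pp}e_i$ be
primitive in $M_\pp$ with $Q(v_\pp)=A_\pp$. Then $\ord_\pp\xi_{i,\pp}\ge-n$ for all $i$. We may assume that
$\ord_\pp\xi_{1,\pp}\le3n$. Indeed, otherwise some $i\ne1$ has $\ord_\pp\xi_{i,\pp}\le0$, by primitivity.
Replacing $\xi_{1,\pp}$ by $\delta^{3}$ changes $Q(v_\pp)$ by an element of order at least $6n$, while
$Q(e_i)\xi_{i,\pp}^{2}$ has order at most $n$. By \eqref{eq:squares}, we can restore the value by multiplying
$\xi_{i,\pp}$ by an element of $1+\pp^{4n}\Ok_\pp$. This does not change $v_\pp$ modulo $\pp M_\pp$.

\emph{Choice of the last coordinates.} For $4\le i\le m$ we choose $\eta_i\in F$ such that $\eta_i/a_\pp$ is
\begin{itemize}
\item congruent to $\xi_{i,\pp}$ modulo $\delta^{12}\Ok_\pp$, if $\pp\mid\delta$;
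\item congruent modulo $\rr^{2}$ to $0$ for $i<m$ and to $u(1+\varpi_\rr)$ for $i=m$, if $\pp=\rr$;
\item integral at all other primes.
\end{itemize}
These conditions define a coset of $\delta^{12}\rr^{2}\aaa$. The inequality $Q(e_i)\eta_i^{2}\preceq A/(2m)$ defines
a box of volume $\gg H^{1/2-\eps}\Nm\aaa$. If $\eps$ is small and $C_m$ is large, the box meets the coset by
Lemma \ref{lem:box}(2), and we take $\eta_i$ in the intersection. Then
\[
\beta:=A-\sum_{i\ge4}Q(e_i)\eta_i^{2}
\]
satisfies $A/2\preceq\beta$ and $\ord_\rr(\beta a_\rr^{-2})=1$.

\emph{The ternary problem.} Put $\Lambda:=\Ok e_1+\Ok e_2+\Ok e_3$. Let $\pp\mid\delta$. The element
$\beta a_\pp^{-2}$ is congruent to $\sum_{i\le3}Q(e_i)\xi_{i,\pp}^{2}$ modulo $\pp^{11n}$, and
$Q(e_1)\xi_{1,\pp}^{2}$ has order at most $7n$. By \eqref{eq:squares} there is $s\in1+\pp^{3n}\Ok_\pp$ such that
\[
x_\pp:=a_\pp\bigl(s\xi_{1,\pp}e_1+\xi_{2,\pp}e_2+\xi_{3,\pp}e_3\bigr)
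\]
satisfies $Q(x_\pp)=\beta$. For $\pp\nmid\delta$ the lattice $\Lambda_\pp$ is unimodular, and we let $x_\pp$ be any
vector of content $\aaa_\pp$ with $Q(x_\pp)=\beta$. The contents of the $x_\pp$ with respect to $\Lambda$ define an
ideal $\aaa\bb$ with $\delta^{3}\Ok\subset\bb\subset\delta^{-1}\Ok$. For $\mm:=\delta^{2}\Ok$ we have
\[
\Nm\bigl(\beta(\aaa\bb)^{-2}\bigr)\gg H^{1-\eps}\qquad\text{and}\qquad2d_F\Nm(\mm\,\vv\Lambda)\ll H^{\eps}.
\]
We fix $\eps$ small in terms of the absolute constant of Corollary \ref{cor:approx}, and then take $C_m$ large.
The corollary gives $y\in F\Lambda$ of content $\aaa\bb$ with $Q(y)=\beta$ and
$y\equiv x_\pp\pmod{\delta\aaa\Lambda_\pp}$ for $\pp\mid\delta$.

\emph{Conclusion.} The vector $v:=y+\sum_{i\ge4}\eta_ie_i$ satisfies $Q(v)=A$. For $\pp\mid\delta$ we have
$v/a_\pp\equiv v_\pp\pmod{\pp M_\pp}$. For $\pp\nmid\delta$ the $e_i$ form a basis of $M_\pp$, and $y/a_\pp$ is
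primitive in $\Lambda_\pp$. So $v$ has content $\aaa$ in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:simple}}]
For each $\pp$ let $k_\pp\ge0$ be minimal such that $A$ is represented by a vector of $M_\pp$ of content
$\pp^{k_\pp}$. Clearly $2k_\pp\le\ord_\pp A$. We claim that $k_\pp\le n:=\ord_\pp(2\vv M)$ if $M_\pp$ is isotropic.
This needs proof only if $\ord_\pp A>2n$. Choose a primitive isotropic $u\in M_\pp$ and $z\in M_\pp$ with
$\ord_\pp2B(u,z)\le n$. By Hensel's lemma, the equation $2sB(u,z)+s^{2}Q(z)=A$ has a solution
$s\in\pp\Ok_\pp$. Then $u+sz$ represents $A$ primitively, which proves the claim.

Put $\aaa:=\prod_\pp\pp^{k_\pp}$. By the claim, $\Nm(A\aaa^{-2})$ is at least $\Nm(2\vv M)^{-2}$ times the product in
the statement. After enlarging $C_m$, we conclude by Theorem \ref{thm:main}(2) if $m\ge4$, and by
Corollary \ref{cor:approx} with $\mm=4\Ok$ if $m=3$.
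\end{proof}

\section{Criterion sets}\label{sec:crit}

In this section we will prove Theorem \ref{thm:crit}. The idea of adding one vector that depends on $A$ is taken
from \cite[\S10]{KMVY}. Since three independent vectors are now enough to start from, no condition on the field
is needed.

\begin{proof}[Proof of Theorem \textup{\ref{thm:crit}}]
Put $X:=2d_F$. By Lemma \ref{lem:box}(2), every residue class modulo an ideal of norm $\ll1$ contains a totally
positive element of norm $\ll1$. None of the implied constants below depends on $C$, and we take $C$ so large that
all the elements chosen in this way lie in $\mathcal S$.

\emph{Step 1: a ternary sublattice.} Choose $v_1\in L$ with $Q(v_1)=1$. Choose $v_2\in L$ such that
$\Nm Q(v_2)\ll1$ and $Q(v_2)$ has order $1$ at some prime above $3$. Then $v_1,v_2$ are independent. The values of
$Q$ on $Fv_1+Fv_2$ are the norms from a totally imaginary quadratic extension $E$ with $|d_E|\ll1$. By
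\cite[Theorem 1.1]{LMO}, some prime of $F$ of norm $\ll1$ is inert in $E$. Choose $v_3\in L$ such that
$\Nm Q(v_3)\ll1$ and $Q(v_3)$ has order $1$ at this prime. Then $v_1,v_2,v_3$ are independent. By Hadamard's
inequality, $\delta:=2\det(2B(v_i,v_j))\in\Ok$ has norm $\ll1$.

\emph{Step 2: the auxiliary vector.} Let $A\in\Ok^{+}\smallsetminus\mathcal S$ with $A\Ok$ squarefree. Choose
$v_4\in L$ with $\Nm Q(v_4)\ll1$ and $Q(v_4)\equiv A\pmod{4\delta^{2}}$. For $\pp\mid\delta$, the quotient
$Q(v_4)/A$ is the square of a unit by \eqref{eq:squares}. For $\pp\nmid\delta$, the vectors $v_1,v_2,v_3$ span a
unimodular lattice. So $\sum_{i\le4}\Ok v_i$ represents $A$ at every prime.

\emph{Step 3: conclusion.} Let $M$ be this module with the form $2Q$. It is integral of rank $3$ or $4$, and
$\Nm(\vv M)\ll1$ by Hadamard's inequality. At each prime divisor of $A$ that does not divide $2\vv M$, the lattice
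$M$ is isotropic and $2A$ has order $1$. The product of these primes has norm at least $X^{C}/\Nm(2\vv M)$. For
large $C$, Theorem \ref{thm:simple} shows that $M$ represents $2A$, and so $L$ represents $A$. Finally, if $F$ has
class number one, then every element of $\Ok^{+}$ is the product of an integral square and an element of
$\Ok^{+}$ that generates a squarefree ideal.
\end{proof}

\end{document}
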